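\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\bc}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\lc}{{\mathcal L}}
\newcommand{\qc}{{\mathcal Q}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\br}{{\mathfrak c}}
\newcommand{\VGamma}{\widehat{\Gamma}}
\newcommand{\ydg}{{}_{\Gamma}^{\Gamma}\mathcal{YD}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[equation]{Remark}
\newtheorem{rmk}[equation]{Remarks}
\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

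\title{Semisimple braided Hopf algebras over abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Hopf algebra which retracts onto a finite abelian group $\Gamma$ of
group-like elements is a biproduct $R\#\ku\Gamma$, with $R$ a braided Hopf
algebra. When $R$ is connected the braiding governs its structure. For
example, Andruskiewitsch and Schneider \cite{AS1} proved that over $(\Z/(p))^s$, $p>17$,
a finite dimensional connected $R$ comes from a root system and has
dimension $p^{\vert\Phi^+\vert}$. At the opposite extreme $R$ is semisimple. There
is no root system then, and results relating the braiding to
the dimension have required $R$ to be commutative or cocommutative.
We prove such a relation for every semisimple $R$ and every $\Gamma$: a prime
can occur in the double braiding only if it divides the dimension. In
particular, in dimension prime to $\vert\Gamma\vert$ all semisimple braided Hopf algebras
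are twists of classical ones.

\subsection{Main result}

The ground field $\ku$ is algebraically closed, of characteristic $0$. Let $\Gamma$ be
a finite abelian group and $R$ a finite dimensional Hopf algebra in the
category $\ydg$ of Yetter-Drinfeld modules. Then $R=\oplus R_x$ is graded by
$\Gamma\times\VGamma$. Let $\Theta$ be the subgroup, written additively,
generated by the degrees which occur. The braiding is
$$c(r\otimes s)=\beta(x,y)\,s\otimes r,\qquad r\in R_x,\ s\in R_y,$$
where $\beta((g,\chi),(g',\chi'))=\chi'(g)$. Given a bicharacter $\omega$ of
$\Theta$, the \emph{twist} $R^\omega$ is obtained by rescaling the multiplication on
$R_x\otimes R_y$ by $\omega(x,y)^{-1}$, and the component of the
comultiplication in $R_x\otimes R_y$ by $\omega(x,y)$.

\begin{teo}\label{main}
Assume that $R$ is semisimple as an algebra.

(a). Every prime dividing the order of $c^2$ divides $\dim R$.

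(b). If $\dim R$ and $\vert\Gamma\vert$ are relatively prime, then $c^2=\id$ and some
twist $R^\omega$ is a Hopf superalgebra. If moreover $\vert\Gamma\vert$ is odd, then
$R^\omega$ is an ordinary Hopf algebra.
\end{teo}

Here is a consequence in the spirit of the normal complement theorems of
group theory.

\begin{cor}\label{complement}
Let $H$ be a semisimple Hopf algebra of dimension $p^ad$, with $p$ an odd
prime not dividing $d$. Assume that $H$ and $H^*$ contain abelian groups $P$
and $Q$ of group-like elements, both of order $p^a$. Then
$H\simeq R\#\ku P$, where $R$ is a twist of an ordinary Hopf algebra of
dimension $d$.
\end{cor}

\begin{rmk}
(i). The closest earlier result is Sommerh\"auser's triviality theorem
\cite{So2}, which followed his study of groups of prime order \cite{So1}: if $R$
is \emph{commutative} and semisimple, of dimension prime to $\vert\Gamma\vert$, then $c$ is
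the flip. His method works with the primitive idempotents of $R$; see also
\cite{KS}. Theorem \ref{main} drops commutativity, and part (a) drops coprimality as
well.

\medbreak
(ii). Without commutativity the twist in (b) is necessary. Let
$(\Z/(3))^2$ act faithfully on $K=(\Z/(7))^2$, and twist $\ku K$ by a
non-symmetric bicharacter as in \cite[Section 3.3]{AS1}. The resulting
braiding is not the flip.

\medbreak
(iii). Coprimality is necessary in (b) too, as the examples of dimension $p^2$
over $\Z/(p)$ in \cite{So1} show.

\medbreak
(iv). For connected $R$ the program of \cite{AS1} has been completed over all abelian groups
\cite{AS2,He,An,AG}. We make no use of that classification.

\medbreak
(v). The proof is $p$-adic. Its main tool is the integrality of certain
invariants of links and graphs, which we prove in Sections \ref{links} and
\ref{graphs} in the form we need. For quantum groups integrality has a long
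history, see e.g.\ \cite{MR}; for its role in general braided fusion categories
see \cite{Ga}. Harmonic maps were introduced into integrality questions by Gromov and
Schoen \cite{GS}. Lemma \ref{linear} uses invariant theory in the manner of
\cite{HT,Me}, and Lemma \ref{gain} is inspired by the rank arguments of
\cite{Sk,CST}. Proposition \ref{rigid} is an integral form of the known fact that a
semisimple Hopf algebra has no infinitesimal automorphisms \cite{Ra1,St}.
\end{rmk}

\subsection{Conventions}

We refer to \cite{Mo,Ra2} for Hopf algebras and to \cite{Tu} for ribbon graphs
and modular categories. Multiplications are denoted by $m$. We write
$h_{(1)}\otimes h_{(2)}$ for ordinary comultiplications and
$\Delta_R(r)=r^{(1)}\otimes r^{(2)}$ for braided ones.

We fix a prime $p$ and a valuation $v:\ku\to\mathbb R\cup\{\infty\}$ with
$v(p)=1$. Its valuation ring is $\Oc$; the residue field is infinite.

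\begin{obs}\label{eigen}
Let $F$ be a square matrix over $\ku$. If there are constants $a$, $a'$ with $v(\Tr F^s)\ge -as-a'$ for all $s\ge1$, then
every eigenvalue $\alpha$ of $F$ satisfies $v(\alpha)\ge -a$. Indeed, by
Lagrange interpolation $\alpha^s$ is a linear combination of finitely many $\Tr F^{s+j}$,
with coefficients independent of $s$.
\end{obs}

From now on $R$ is semisimple, $d=\dim R$, $H=R\#\ku\Gamma$ and $N=\dim H$. We
denote by $\lambda$ the regular character of $H$ divided by $N$. Its
restriction to $R$ is the regular character of $R$ divided by $d$. Let
$(e_i)$, $(e^i)$ be dual bases of $R$ for the form $\lambda m$, and put
$\gamma=\sum e_i\otimes e^i$. Then
\begin{equation}\label{casimir}
\sum re_i\otimes e^i=\sum e_i\otimes e^ir,\qquad \sum e_ie^i=d,\qquad
\Tr T=\sum\lambda(T(e_i)e^i)
\end{equation}
for all $r\in R$ and all linear maps $T:R\to R$.

\section{Plan of the paper and proof of the main result}

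Consider the linear maps between tensor powers of $R$ which can be built
from
$$\id_R,\quad m,\quad \Delta_R,\quad \Ss_R,\quad c,\quad \lambda,\quad \gamma,
\quad\text{and the operators } g\in\Gamma,$$
by composition, tensor product and $\Oc$-linear combination. We denote this class by $\bc$.
The flip is not among the generators. Note that $c^{-1}\in\bc$,
because $c$ has finite order.

Theorem \ref{main} rests on three results. When $p\nmid d$, the scalars in $\bc$ are
integral (Theorem \ref{integral}); this takes up Sections \ref{links}--\ref{back}.
Under the same hypothesis, $g-1$ can be rewritten with as
many factors $g-1$ as we please (Proposition \ref{rigid}). Finally, if $p$
divides the order of $c^2$, then a suitable product of such factors is
$p$-adically small (Lemma \ref{vandermonde}). We first deduce the Theorem from them.

\subsection{The proof}

(a). Let $\chi\in\VGamma$ act on the component of $R$ of degree $g\in \Gamma$ by
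$\chi(g)$. This makes $R$ a Hopf algebra over $\Gamma\times\VGamma$ with the same
braiding. Passing to this larger group and keeping $\Theta$, we may assume that each
character of $\Theta$ acts on $R$ as some element of $\Gamma$ does.

On $R_x\otimes R_y$ the operator $c^2$ is the scalar
$b(x,y)=\beta(x,y)\beta(y,x)$. Let $\xi_1,\dots,\xi_n$ be the distinct
characters of $\Theta$ of the form $b(-,y)$. Suppose that $p$ divides the
order of $c^2$, so that $p\mid n$, and that $p\nmid d$. For $i<j$ put
$u_{ij}=\xi_j\xi_i^{-1}-1$, an operator on $R$. Since $\xi_j\xi_i^{-1}$ has
finite order and is not the identity on $R$,
$$t:=\prod_{i<j}(\Tr u_{ij})^2\neq0.$$

Fix $k\ge1$. By \eqref{casimir} and Proposition \ref{rigid}, $t$ is a sum of
composites
$$\ku\xrightarrow{\ f\ }R^{\otimes M}\xrightarrow{\ U\ }R^{\otimes M}\xrightarrow{\ f'\ }\ku,$$
where $f,f'\in\bc$ and $U$ is a tensor product of identities and of exactly $2k$ copies of each $u_{ij}$.

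Any function of the degrees $x_1,\dots,x_M$ defines a diagonal operator on
$R^{\otimes M}$. The operators $\xi_i(x_l)$ are in $\bc$. So are the operators
$b(x_l,x_{l'})$ with $l\ne l'$, since they represent the standard generators of
the pure braid group. Distribute the non-identity factors of $U$ into $k$
groups, each with two copies of every $u_{ij}$. By Lemma \ref{vandermonde},
each group gives an operator in $\delta\bc$, where $\delta^2=\pm n^n$. Hence
$U\in\delta^k\bc$, and $t\in\delta^k\Oc$ by Theorem \ref{integral}. As
$v(\delta)>0$ and $k$ is arbitrary, $t=0$. This is a contradiction.

\medbreak
(b). The order of $c^2$ divides $\vert\Gamma\vert$, so $c^2=\id$ by (a). Then
$x\mapsto\beta(x,x)=(-1)^{\vert x\vert}$ is a character of $\Theta$, trivial if $\vert\Gamma\vert$ is odd.
The bicharacter $(-1)^{\vert x\vert\vert y\vert}\beta(x,y)$ is alternating, hence equal to
$\omega(x,y)\omega(y,x)^{-1}$ for some bicharacter $\omega$. The twist $R^\omega$ is a
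braided Hopf algebra whose braiding is given by
$\beta(x,y)\omega(y,x)\omega(x,y)^{-1}=(-1)^{\vert x\vert\vert y\vert}$. \qed

\pf[Proof of Corollary \ref{complement}]
The inclusion of $Q$ in $H^*$ dualizes to a surjection $H\to\ku\widehat Q$. Its
coinvariants form a left coideal subalgebra $R$ of dimension $d$, which contains the kernel $P_0$ of
$P\to\widehat Q$. By the Nichols-Zoeller theorem $\vert P_0\vert$ divides $d$, so
$P_0=1$. Thus $H\simeq R\#\ku P$. Since $H$ is semisimple so is $R$, and Theorem \ref{main} (b) applies.
\epf

\subsection{What is left open}
We expect Theorem \ref{main} (a) to hold for every finite dimensional $R$. That
would unite the semisimple case with the connected case of \cite{AS1}, but we have
not proved it. Proposition \ref{rigid} already fails for a
quantum line, which has a one-parameter group of automorphisms. We also do not
treat non-abelian groups, for which we have no substitute for Lemma
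\ref{vandermonde}.

\section{Integrals and automorphisms}

\subsection{Integrals}

The Hopf algebra $H$ is semisimple. By theorems of Larson and Radford,
$\Ss^2=\id$, and $H^*$ and the Drinfeld double of $H$ are semisimple. The
functional $\lambda$ is a two-sided integral on $H$. Let $\Lambda\in H$ be the integral
with $\varepsilon(\Lambda)=N$. It is cocommutative, and
\begin{equation}\label{radford}
\lambda(\Ss(\Lambda_{(1)})a)\,\Lambda_{(2)}=a,\qquad
\Tr T=\lambda\bigl(\Ss(\Lambda_{(2)})T(\Lambda_{(1)})\bigr)
\end{equation}
for $a\in H$ and $T:H\to H$ linear. See \cite{Ra2} for all this.

We have $\Lambda=\Lambda_R\sum_{g\in\Gamma}g$, where $\Lambda_R$ is an integral in $R$
with $\lambda(\Lambda_R)=1$. The restriction of $\lambda$ is a two-sided
integral on $R$. Both $\lambda\vert_R$ and $\Lambda_R$ are morphisms in $\ydg$.
For $r$ of degree $g\in\Gamma$ we have $\Ss_R(r)=g\Ss(r)$ and so $\Ss_R^2(r)=grg^{-1}$. In
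particular $\Ss_R$ has finite order.

\begin{lema}\label{identities}
(a). The form $\sigma=\lambda m(\Ss_R\otimes\id)$ satisfies
$\sigma\Delta_R=\varepsilon$ and
$$(\id\otimes\sigma)(\Delta_R\otimes\id)=(\sigma\otimes\id)(\id\otimes\Delta_R).$$

(b). $\Ss_R^{-1}(r)=\lambda(r\Lambda_R^{(1)})\Lambda_R^{(2)}$ for all $r\in R$.

(c). $c=(m\otimes m)(\Ss_R\otimes\Delta_Rm\otimes\Ss_R)(\Delta_R\otimes\Delta_R)$.

(d). Let $\zeta:R\to\ku$ be a morphism in $\ydg$, and let
$T=(\zeta\otimes\id-\id\otimes\zeta)\Delta_R$. Then $\sum T(e_i)e^i=0$.
\end{lema}

\pf (a). The first identity holds because $\lambda(1)=1$. For the second, apply $\lambda\otimes\id$ to
$\Delta_R(\Ss_R(r)s)$. As $\lambda m$ is a morphism, the crossings disappear
by naturality and we get
$$\lambda(\Ss_R(r)s)1=\Ss_R(r^{(1)})\,\lambda(\Ss_R(r^{(2)})s^{(1)})\,s^{(2)}.$$
Now replace $r$ by $r^{(2)}$ and multiply on the left by $r^{(1)}$.

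(b). In the braided algebra $R\otimes R$ we have
$1\otimes r=(\Ss_R(r^{(1)})\otimes1)\Delta_R(r^{(2)})$. Therefore
$(1\otimes r)\Delta_R(\Lambda_R)=(\Ss_R(r)\otimes1)\Delta_R(\Lambda_R)$. Apply $\lambda\otimes\id$.

(c). This formula of Schauenburg \cite{Sc} follows by expanding $\Delta_Rm$.

(d). Let $L_a$ be left multiplication by $a\in R$. By \eqref{casimir} it suffices to show that
$\Tr(L_aT)=0$. Extend $\zeta$ to $H$ by $\zeta(rg)=\zeta(r)$. The operator
$\widetilde T=(\zeta\otimes\id-\id\otimes\zeta)\Delta$ on $H$ sends $rg$ to $T(r)g$. So, by \eqref{radford},
\begin{align*}
\vert\Gamma\vert\Tr(L_aT)&=\Tr(L_a\widetilde T)\\
&=\zeta(\Lambda_{(1)})\lambda(\Ss(\Lambda_{(3)})a\Lambda_{(2)})
-\zeta(\Lambda_{(2)})\lambda(\Ss(\Lambda_{(3)})a\Lambda_{(1)}).
\end{align*}
Both terms equal $\zeta(\Lambda)\lambda(a)$, since $\lambda$ is a trace,
$\Ss^2=\id$, and $\Lambda_{(1)}\otimes\Lambda_{(2)}\otimes\Lambda_{(3)}$ is invariant
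under cyclic permutations.
\epf

\subsection{Rigidity of automorphisms}

\begin{prop}\label{rigid}
Assume that $p\nmid d$. Let $g\in\Gamma$ and let $u$ be the operator $g-1$ on
$R$. For every $k\ge1$, $u$ is a sum of maps $f'Uf$, where $f,f'\in\bc$ and $U$
is a tensor product of identities and of exactly $k$ copies of $u$.
\end{prop}

\pf Let $J$ consist of the sums of maps $f'(\id\otimes u\otimes u\otimes\id)f$ with
$f,f'\in\bc$, where $\id$ stands for the identity of any tensor power of $R$.
It is stable under composing and tensoring with maps in $\bc$.
It is enough to show that $u\in J$; we can then substitute this
expression repeatedly for one of the factors $u$. Since $g$ is an
automorphism, we have modulo $J$
$$um\equiv m(u\otimes\id+\id\otimes u),\qquad
\Delta_Ru\equiv(u\otimes\id+\id\otimes u)\Delta_R.$$
Put $\zeta=\sigma(u\otimes\id)\Delta_R$. Composing the identity of Lemma
\ref{identities} (a) with $(u\otimes\id)\Delta_R$ gives
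$$u+(\id\otimes\zeta)\Delta_R\equiv(\zeta\otimes\id)\Delta_R.$$
By Lemma \ref{identities} (d), the vector $z=m(u\otimes\id)\gamma$ is therefore
in $J$. On the other hand, \eqref{casimir} gives the following congruence of
maps in the variable $r$:
$$zr=\sum u(re_i)e^i\equiv d\,u(r)+rz.$$
Hence $du\in J$, and $d$ is a unit of $\Oc$.
\epf

\subsection{A determinant}

The next Lemma is a quantitative form of Dedekind's theorem on the independence of characters.

\begin{lema}\label{vandermonde}
Let $b$ be a symmetric bicharacter of a finite abelian group $\Theta$, and let
$\xi_1,\dots,\xi_n$ be the distinct characters of the form $b(-,a)$, $a\in\Theta$. For a family
$y=(y_{ij})_{1\le i<j\le n}$ in $\Theta$ put
$$V(y)=\prod_{i<j}\bigl((\xi_j\xi_i^{-1})(y_{ij})-1\bigr).$$
Then $V(y)V(y')=\delta\,\Phi(y,y')$, where $\delta^2=\pm n^n$ and $\Phi$ is a
polynomial with integer coefficients in the functions $\xi_l(y_{ij})$,
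$\xi_l(y'_{ij})$ and $b(y_{ij},y'_{i'j'})$.
\end{lema}

\pf For $x\in\Theta^n$ let $W(x)=\det(\xi_l(x_j))_{l,j}$. Write $\xi_l=b(-,a_l)$ and put
$\delta=W(a_1,\dots,a_n)$. This is the determinant of the character table of
$\Theta/\operatorname{rad}b$, so $\delta^2=\pm n^n$. We have
\begin{equation}\label{ww}
W(x)W(x')=\delta\det\bigl(b(x_i,x'_j)\bigr)_{i,j}.
\end{equation}
Indeed, both sides vanish unless $x$ and $x'$ are permutations of
$(a_l)$ modulo $\operatorname{rad}b$, and then both are $\delta^2$ times the product of the two signs.

The matrix with $(l,j)$ entry $\prod_{i<j}\bigl((\xi_l\xi_i^{-1})(y_{ij})-1\bigr)$
is triangular, with determinant $V(y)$. This entry equals
$$\sum_{S\subset\{1,\dots,j-1\}}(-1)^{j-1-\vert S\vert}
\Bigl(\prod_{i\in S}\xi_i^{-1}(y_{ij})\Bigr)\,\xi_l\Bigl(\sum_{i\in S}y_{ij}\Bigr).$$
Expand by multilinearity in the columns. We obtain $V(y)$ as a sum of terms $W(x)$,
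where each $x_j$ is a sum of some of the $y_{ij}$, multiplied by signed monomials in the
$\xi_l(y_{ij})$. Do the same for $y'$ and use \eqref{ww}.
\epf

\section{Braids and links}\label{links}

Let $\cc$ be the category of finite dimensional Yetter-Drinfeld modules over
$H$, with braiding $\br(x\otimes y)=x_{(-1)}.y\otimes x_{(0)}$. It is a modular
category of dimension $N^2$, whose traces are the usual traces of linear maps.
Its twist has finite order, by Vafa's theorem. By \cite{St}, $H$ and
the simple objects of $\cc$ are defined over a number field contained in $\ku$. Let $E$ be the
completion of this field at $v$.

\begin{teo}\label{linkint}
The invariant of any framed link colored by objects of $\cc$ belongs to $\Oc$.
\end{teo}

\subsection{Spectral forms}

We need two results from the literature. The first is Godfard's theorem that
the braid group representations attached to a braided fusion category are
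semisimple \cite{Go}. The second comes from the theory of pluriharmonic maps
to buildings, due to Gromov and Schoen \cite{GS} and developed by Katzarkov, Zuo and
Eyssidieux; see \cite[Section 3]{Ey} and \cite{BBT}.

\begin{teo}\label{spectral}
Let $Y$ be a smooth connected complex projective variety, and let
$\rho:\pi_1(Y)\to GL_r(E)$ be semisimple. To the isomorphism class of $\rho$ is attached an $r$-valued
holomorphic $1$-form $\eta(\rho)=\{\eta_1,\dots,\eta_r\}$, whose power sums
$\sum\eta_i^k$ are holomorphic symmetric differentials on $Y$, with the following properties.

(a). $\eta(\rho\oplus\rho')$ is the union of $\eta(\rho)$ and $\eta(\rho')$, with multiplicities.

(b). If $f:Y'\to Y$ is a morphism of such varieties and $f^*\rho$ is
semisimple, then $\eta(f^*\rho)=f^*\eta(\rho)$.

(c). If $\eta(\rho)=0$, then the image of $\rho$ is bounded.
\end{teo}

The $\eta_i$ are the $(1,0)$-differentials of the coordinates, in an
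apartment, of an equivariant pluriharmonic map to the building of norms on $E^r$.

Suppose that $M$ is only quasi-projective, but that $\rho$ extends to a smooth
projective compactification of some finite \'etale cover of $M$. By (b), the form
$\eta(\rho)$ descends to $M$. Properties (a)--(c) persist, because any morphism
lifts to suitable compactified covers.

\subsection{Proof of Theorem \ref{linkint}}

Let $M_n$ be the space of tuples $(z_0,\dots,z_n)$ of distinct complex numbers.
For objects $X_0,\dots,X_n$ of $\cc$, let $\rho$ be the representation of the pure braid
group $\pi_1(M_n)$ on $X_0\otimes\dots\otimes X_n$, taken over $E$. It is semisimple. We claim that it
is bounded, so that pure braids have eigenvalues in $\Oc$. This implies the
Theorem: we may assume the colors simple, changes of framing contribute roots of unity, every link
is the closure of a braid, and some power of that braid is pure.

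A small loop around a boundary divisor of a smooth compactification of $M_n$, or of a finite cover of it, is a product
of powers of commuting full twists on clusters of strands. So it acts with finite
order. By Selberg's lemma there is a finite \'etale cover of $M_n$ on which $\rho$
has torsion-free image, and there $\rho$ extends to any smooth compactification. Thus
$\eta(\rho)$ is defined. Fix $X_0$ and $k\ge1$, and consider the holomorphic function
$$P(X_1,\dots,X_n)=\sum_i\eta_i(\partial/\partial z_0)^k$$
on $M_n$. Affine transformations of $\C$ preserve the class of $\rho$. Hence, by (b),
$P$ is a function of the variables $w_j=(z_j-z_0)^{-1}$, homogeneous of degree $k$.

\medbreak
\emph{Step 1. $P$ is a polynomial in the $w_j$, and}
\begin{equation}\label{fusion}
P(X_1,X_2,X_3,\dots)(w,w,w_3,\dots)=P(X_1\otimes X_2,X_3,\dots)(w,w_3,\dots).
\end{equation}
Let $Y$ be a resolution of the normalization of $(\mathbb P^1)^{n+1}$ in our
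cover. Let $D$ be one of the divisors $z_j=z_l$ or $z_j=\infty$, with
$j,l\ge1$. Over a general point of $D$, the map from $Y$ has the local form
$(t,u)\mapsto(t^e,u)$, where $z_0$ is one of the coordinates $u$. So
$\partial/\partial z_0$ lifts to a holomorphic vector field tangent to $t=0$, and $P$
extends across $D$. By Hartogs' theorem $P$ is an entire function of $w$. Being
homogeneous, it is a polynomial of degree $k$.

Now let $D$ be $z_1=z_2$, with open stratum $M_{n-1}$. A punctured tubular
neighborhood of this stratum has fundamental group $\pi_1(M_{n-1})\times\Z$. By the
hexagon axioms, the first factor acts through the representation $\rho'$ attached to
$X_0,X_1\otimes X_2,X_3,\dots$. The second acts with finite order. Consequently, on
a resolved component of the preimage of $D$ in $Y$ which dominates $D$, the pull-backs of $\rho$ and $\rho'$
agree after a finite cover. Then \eqref{fusion} follows from (b).

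\medbreak
\emph{Step 2. $P=0$.} By (a), $P$ extends multilinearly to the complexified
Grothendieck ring of $\cc$, which is commutative and semisimple. By (b), $P$
is invariant under simultaneous permutations of the $X_j$ and the $w_j$, and
$P(1,X_2,\dots)$ does not depend on $w_1$. It is enough to treat
$P(\epsilon_1,\dots,\epsilon_n)$ for primitive idempotents $\epsilon_j$. By
\eqref{fusion} this polynomial is a specialization of any one obtained by
repeating some of the arguments. In particular we may assume $n\ge2$.

Suppose that $\epsilon_1\ne\epsilon_2$, and repeat $\epsilon_1$ until it occurs $k+1$
times. Since $\epsilon_1\epsilon_2=0$, the new polynomial vanishes on $k+1$
distinct hyperplanes, by \eqref{fusion}. It has degree $k$, so it is zero. It follows that, if
all the $\epsilon_j$ equal $\epsilon$, then
$P(\epsilon,\dots,\epsilon)=P(1,\epsilon,\dots,\epsilon)$. This is independent of $w_1$, and by
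symmetry of all the variables. So it is zero as well.

\medbreak
Since $k$ is arbitrary, every $\eta_i$ vanishes on $\partial/\partial z_0$. Any of
the points can play the role of $z_0$. Thus $\eta(\rho)=0$, and $\rho$ is
bounded by (c). \qed

\section{Ribbon graphs}\label{graphs}

For a set $\Sigma$ of morphisms of $\cc$, a \emph{$\Sigma$-graph} is a
$\cc$-colored ribbon graph with coupons labelled by elements of $\Sigma$. We use the same
letter for a graph and for its value. Let $I$ be a set of representatives of the simple objects, containing
the unit object $\ku$. Let $e_X$ be the projection of $X\in\cc$ onto its
invariants. By modularity,
\begin{equation}\label{killing}
e_X=\sum_{x\in I}\frac{\dim x}{N^2}\cdot
\bigl(\text{the strand $X$ encircled by a loop colored $x$}\bigr).
\end{equation}

\subsection{A linear bound}

The point of the next Lemma is that crossings do not enter the estimate.

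\begin{lema}\label{linear}
If $\Sigma$ is finite, there is a constant $a$ such that $v(f)\ge-aV$ for every
closed $\Sigma$-graph $f$ with $V$ coupons.
\end{lema}

\pf For $x,y,z\in I$ with $x,y\ne\ku$, let $M_{xy}^z=\Hom_\cc(x\otimes y,z)$. Its
dual is $\Hom_\cc(z,x\otimes y)$. By a \emph{tensor space} we mean a tensor
product of spaces of these two kinds. A closed graph with edges colored in $I$
and with $V$ unlabelled coupons of these shapes defines a linear form $T$ on a
tensor space; we call it a \emph{graph form}. Decomposing colors and coupons, we
are reduced to bounding $v(T(n_1\otimes\dots\otimes n_V))$ from below, linearly in $V$,
when the $n_i$ belong to fixed bases.

\medbreak
\emph{Step 1. Such a bound holds for complete contractions of graph forms.}
Here the coupons of a possibly disconnected graph are paired off, and for each pair we sum over dual
bases. By an isotopy, make the two coupons of a pair face each
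other. The sum is then $\dim z\cdot e_{x\otimes y\otimes z^*}$. By \eqref{killing}, the
contraction is a linear combination of link invariants, in which each coefficient is a product of
$V/2$ numbers from a fixed finite set. Now apply Theorem \ref{linkint}.

\medbreak
\emph{Step 2. Invariant tensors.} Let $\mathbf G=\prod GL(M_{xy}^z)$. The
components of the associativity constraint, of the braiding and of their inverses form a
point $\phi$ in a direct sum of tensor spaces. Each component is a
multiple of a graph form. Every point in the closure of
$\mathbf G\phi$ defines a fusion category. Indeed, the pentagon equation is a closed
condition. Rigidity persists because, for the triple $(x,x^*,x)$, the entry of the associator indexed by the unit
object, multiplied by the same entry of its inverse, is a non-zero invariant.

At any such point the Lie algebra of the stabilizer consists of Davydov-Yetter $2$-cocycles. These are
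coboundaries by \cite[Theorem 2.27]{ENO}. So this Lie algebra is the space of scalar families
$(u_x+u_y-u_z)$ with $u_\ku=0$, whatever the point. All orbits in the closure thus have the
same dimension, and $\mathbf G\phi$ is closed. Moreover, the identity component
$\mathbf K^0$ of the stabilizer $\mathbf K$ of $\phi$ is a torus, acting by scalars on each
$M_{xy}^z$.

A $\mathbf K$-invariant tensor defines an equivariant map on the closed orbit $\mathbf G\phi$,
and this extends to an equivariant polynomial map on the ambient space. By the first fundamental
theorem of invariant theory, every $\mathbf K$-invariant tensor is therefore a linear
combination of partial contractions of components of $\phi$ and of identity
tensors. Note also that all graph forms are $\mathbf K$-invariant, because the elements
of $\mathbf K$ are braided tensor structures on the identity functor.

\medbreak
\emph{Step 3. Conclusion.} We have $T(n_1\otimes\dots\otimes n_V)=0$ unless the argument has
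weight zero for $\mathbf K^0$. By Gordan's lemma there is a finite list of
products $w_i$ of basis vectors, each of weight zero, such that any argument of weight zero can be
reordered as $w_{i_1}\otimes\dots\otimes w_{i_s}$, with $s\le V$.

Let $F=\mathbf K/\mathbf K^0$.
The $\mathbf K$-module $\ku F$ is a direct summand of a sum of tensor spaces.
Consider the vector $\sum_{h\in F}h$, the map $\Delta:h\mapsto h\otimes h$, and the maps
$\varphi_i:h\mapsto hw_i$. These are finitely many $\mathbf K$-invariant tensors, and
$$\vert F\vert\;T(w_{i_1}\otimes\dots\otimes w_{i_s})
=T\,(\varphi_{i_1}\otimes\dots\otimes\varphi_{i_s})\,\Delta^{(s-1)}\Bigl(\sum_{h\in F}h\Bigr).$$
Substitute for each of them a fixed expression from Step 2. The right-hand
side becomes a linear combination of complete contractions of graph forms with $O(V)$ coupons in all.
Its coefficients are products of $O(V)$ numbers from a fixed finite set. Step 1 finishes the proof.
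\epf

\subsection{Two algebras in $\cc$}\label{twoalg}

Let $A$ be the algebra $H$, with the adjoint action and the coaction $\Delta$.
Let $B$ be the algebra $H^*$, with
$$(h.f)(a)=f(ah),\qquad f_{(-1)}f_{(0)}(a)=\Ss(a_{(1)})a_{(3)}f(a_{(2)}).$$
Both are algebras in $\cc$. They are graded by subobjects: $A=\oplus_{g\in\Gamma}Rg$ (here
we use that $\Gamma$ is abelian), and $B=\oplus_{\chi\in\VGamma}B_\chi$, where
$$B_\chi=\{f:\ f(ga)=\chi(g)f(a)\text{ for all }g\in\Gamma,\ a\in H\}.$$
Let $\pi_g$ and $\pi_\chi$ be the corresponding projections. Put
$$\tau_A=\lambda,\qquad\tau_B(f)=f(\Lambda)/N,\qquad
\varepsilon_A=\varepsilon,\qquad\varepsilon_B(f)=f(1).$$
For $C=A$ or $B$ we shall use the following facts.

\begin{enumerate}
\item[(C1)] $\tau_C$ is a morphism in $\cc$, supported on the neutral component, and
$\tau_C(1)=1$. The form $\tau_Cm$ is symmetric and non-degenerate. We denote its
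copairing by $\gamma_C$. Also $\Hom_\cc(\ku,C)=\ku1$.

\item[(C2)] $\varepsilon_C$ is an algebra map, though not in general a morphism in $\cc$. For $X\in\cc$ put
$s_{A,X}=\br_{X,A}^{-1}$ and $s_{B,X}=\br_{B,X}$. Then
$$(\id_X\otimes\varepsilon_C)\,s_{C,X}=\varepsilon_C\otimes\id_X,$$
because $\varepsilon_A$ is $H$-linear and $\varepsilon_B$ is $H$-colinear.

\item[(C3)] Every right $C$-module in $\cc$ is a Hopf module over $H$ or $H^*$, hence free over $C$.

\item[(C4)] $\Hom_\cc(\ku,A\otimes B)=\ku(1\otimes1)$. Indeed, this space is isomorphic to
$\Hom_\cc(A,B)$, and composition with $\varepsilon_B$ embeds the latter in the line of
colinear functionals on $H$.
\end{enumerate}

\subsection{Integrality}

From now on $\Sigma$ consists of the projections $\pi_g$, $\pi_\chi$ and, for $C=A,B$, of the unit,
$\tau_C$, $\tau_Cm$, $\gamma_C$ and $m$. The coupons labelled $m$ are called
\emph{vertices}, and $\vert f\vert$ is the number of vertices of $f$. A coupon $\tau_Cm$ does
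not count as a vertex.

\begin{teo}\label{graphint}
The value of every closed $\Sigma$-graph belongs to $\Oc$.
\end{teo}

The forms let us regard the strands colored $A$ or $B$ as unoriented. The adjoint of
each of our projections is again one of them. A unit or a $\tau_C$ attached to a vertex
removes that vertex, and an arc with two free ends evaluates to $0$ or $1$. So, without increasing $\vert f\vert$, we may
reduce a closed graph to a union of colored circles and of trivalent graphs, the latter carrying at most one projection on
each edge. By Theorem \ref{linkint} and Lemma \ref{linear}, there is a least
$\kappa\ge0$ such that
$$v(f)\ge-\kappa\vert f\vert\qquad\text{for all closed $\Sigma$-graphs } f.$$
We must show that $\kappa=0$.

Choose $\varpi\in\ku^\times$ with $\kappa':=v(\varpi)>\kappa$. Let $\qc$ be the
$\Oc$-span of the morphisms $\varpi^{\vert f\vert}f$, for all $\Sigma$-graphs $f$. We also admit
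matrices of such morphisms between direct sums. Then $\qc$ is closed under composition and
tensor product. By Remark \ref{eigen}, the endomorphisms in $\qc$ have their
eigenvalues in $\Oc$. Let $m_K:C^{\otimes K}\to C$ be the iterated multiplication.

\begin{lema}\label{gain}
Let $C=A$ or $B$, and let $T:\ku\to C^{\otimes K}$ be in $\qc$. Then
$$v(\tau_Cm_KT)\ge-(K+1)\Bigl(1-\frac1N\Bigr)\kappa'.$$
\end{lema}

\pf Let $f:X\to X\otimes C$ be in $\qc$, and let $\alpha_1,\dots,\alpha_r$, $r=\dim X$, be the
eigenvalues of the linear map $\bar f=(\id\otimes\varepsilon_C)f$. We first prove that
\begin{equation}\label{alpha}
v(\alpha_j)\ge-\Bigl(1-\frac1N\Bigr)\kappa'\qquad\text{for all } j.
\end{equation}

For $1\le i\le k$ define an endomorphism $f_i$ of $X^{\otimes k}\otimes C$ as follows. Apply $f$ to
the $i$-th factor, move the new strand $C$ to the right past the remaining factors $X$
by $s_{C,X}$, and multiply it into the last factor. For $z_0,\dots,z_k\in\Oc$ put
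$$F=z_0+\sum_{i=1}^k z_if_i.$$
This is an endomorphism of a right $C$-module in $\cc$. By (C2), on the quotient
$X^{\otimes k}$ by $\ker\varepsilon_C$, the map $f_i$ induces $\bar f$ in the $i$-th factor. Apply (C3) to the
generalized eigenspaces of $F$. It follows that the eigenvalues of $F$ are the
numbers $z_0+\sum_i z_i\alpha_{j_i}$, each tuple $(j_1,\dots,j_k)$ being counted $N$ times.
Since the residue field is infinite, we can choose the $z_i$ so that, for every
tuple, this number has valuation $\min(0,v(\alpha_{j_1}),\dots,v(\alpha_{j_k}))$.

Let $e=\id\otimes1\tau_C$, an idempotent of rank $r^k$ which lies in $\qc$. We have $\varpi F\in\qc$.
We also have $eF\in\qc$, because there the last multiplication becomes a coupon $\tau_Cm$.
Hence $\bigl(e+\varpi(1-e)\bigr)F$ is in $\qc$, and its determinant is in $\Oc$. This says that
$$\frac1{r^k}\sum_{j_1,\dots,j_k}\min\bigl(0,v(\alpha_{j_1}),\dots,v(\alpha_{j_k})\bigr)
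\ge-\Bigl(1-\frac1N\Bigr)\kappa'.$$
As $k\to\infty$, the left-hand side tends to $\min(0,v(\alpha_1),\dots,v(\alpha_r))$. This
proves \eqref{alpha}.

Now take $X=\oplus_{j=0}^KC^{\otimes j}$. Let $f$ be the identity
$C^{\otimes j}\to C^{\otimes(j-1)}\otimes C$ on the summands with $j\ge1$, and $T\otimes1$ on the summand $\ku$. Then
$\bar f^{K+1}$ acts on this last summand by $\varepsilon_C^{\otimes K}T=\varepsilon_Cm_KT$. This number equals
$\tau_Cm_KT$ by (C1). So \eqref{alpha} gives the Lemma.
\epf

\pf[Proof of Theorem \ref{graphint}]
Let $f$ be a closed graph, reduced as above, with $\vert f\vert>0$. Choose
$C\in\{A,B\}$ such that the number $w$ of vertices colored $C$ is at least $\vert f\vert/2$.
These vertices lie on $l$ connected trivalent graphs. Each of them has a
non-separating edge. Cutting one such edge in each, we write $f=\Tr F$ for a graph
$F:C^{\otimes l}\to C^{\otimes l}$.

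In the closed graph $\Tr F^s$, the $sw$ vertices colored $C$ still form only $l$ connected
components. Choose a spanning tree in each. The trees have $K=sw+2l$ free legs in all. On every leg, write the
identity as the sum of the projections. In each resulting term the projections
inside the trees act as $0$ or $1$, since $C$ is graded, and so they can be omitted.

A ribbon tree can be shrunk to a coupon. By associativity and (C1), a tree with $j$ legs gives the coupon $\tau_Cm_j$. Also by (C1), we have
$m_je_{C^{\otimes j}}=1\tau_Cm_j$, whence
$$\tau_Cm_{j_1}\otimes\dots\otimes\tau_Cm_{j_l}
=\tau_Cm_K\,(e_{C^{\otimes j_1}}\otimes\dots\otimes e_{C^{\otimes j_l}}).$$
In view of \eqref{killing}, $N^{2l}\Tr F^s$ is therefore a sum of terms $\tau_Cm_KT$,
where $T$ is a $\Sigma$-graph with $s(\vert f\vert-w)$ vertices. By Lemma \ref{gain},
$$v(\Tr F^s)\ge-2l\,v(N)-s(\vert f\vert-w)\kappa'-(sw+2l+1)\Bigl(1-\frac1N\Bigr)\kappa'.$$
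Remark \ref{eigen} bounds the eigenvalues of $F$, and hence its trace:
$$v(f)\ge-\Bigl(\vert f\vert-\frac wN\Bigr)\kappa'\ge-\Bigl(1-\frac1{2N}\Bigr)\kappa'\vert f\vert.$$
Thus $\kappa\le(1-\frac1{2N})\kappa'$. Since $\kappa'$ can be taken arbitrarily close to
$\kappa$, we conclude that $\kappa=0$.
\epf

\section{The structure maps of $R$}\label{back}

Let $\lc$ be the class of linear maps generated by the $\Sigma$-graphs and the two
functionals $\varepsilon_A$, $\varepsilon_B$, under composition, tensor product and
$\Oc$-linear combination.

\begin{lema}\label{planar}
Every map $\ku\to\ku$ in $\lc$ is multiplication by an element of $\Oc$.
\end{lema}

\pf Consider a composite of tensor products of generators. By (C2), instead of
applying $\varepsilon_C$ to a strand we may move that strand to the far right and
apply $\varepsilon_C$ at the very end. In the same way we may put all such strands colored $A$
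before those colored $B$. Since the $\varepsilon_C$ are algebra maps, the composite is
$(\varepsilon_A\otimes\varepsilon_B)f$ for a $\Sigma$-graph $f:\ku\to A\otimes B$. By (C4) this
equals $(\tau_A\otimes\tau_B)f$, and Theorem \ref{graphint} applies.
\epf

\begin{teo}\label{integral}
Assume that $p\nmid d$. Then every map $\ku\to\ku$ in $\bc$ is multiplication by an
element of $\Oc$.
\end{teo}

\pf We identify $R$ with the image of $\pi_1:A\to A$. By Lemma \ref{planar}, it is enough to show that
the generators of $\bc$ are in $\lc$. This is clear for $\id_R$, $m$, $\lambda$ and
$\gamma=(\pi_1\otimes\pi_1)\gamma_A$. The class $\lc$ also contains:
\begin{itemize}
\item the vectors $\Lambda=(\varepsilon_A\otimes\id)\gamma_A$ and $\Lambda_R=\pi_1\Lambda$;
\item the map $(\varepsilon_B\otimes\id)\br_{A,B}$, which is
$a\otimes f\mapsto a\leftharpoonup f:=f(a_{(1)})a_{(2)}$;
\item the pairing $a\otimes f\mapsto f(a)$, obtained from the preceding map and $\varepsilon_A$;
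\item the map $\vartheta:A\to B$ defined by $\tau_B(\vartheta(a)f)=f(a)$, obtained from the pairing and $\gamma_B$.
\end{itemize}

\medbreak
\emph{The action of $\Gamma$.} By \eqref{radford}, $\vartheta(a)(h)=N\lambda(\Ss(h)a)$. Let
$\vartheta_1$ be $\vartheta$ followed by the projection onto $B_1$, and let
$t=\sum_{g\in\Gamma}g$. Then $\vartheta_1(a)(h)=d\,\lambda(\Ss(h)ta)$. Using
\eqref{radford} again,
\begin{equation}\label{fourier}
\Lambda\leftharpoonup\vartheta_1(a)=d\,ta.
\end{equation}
Take $a=1$. As $d$ is a unit of $\Oc$, the vector $t$ is in $\lc$, and so is
each $g=\pi_gt$. Hence the operators $r\mapsto grg^{-1}$ are in $\lc$.

\medbreak
\emph{The comultiplication, the antipode and the braiding.} By \eqref{fourier} and a comparison of dimensions, $\vartheta_1$ restricts to a
bijection $R\to B_1$. Its inverse $f\mapsto d^{-1}\pi_1(\Lambda\leftharpoonup f)$ is in $\lc$.
Apply this inverse to the second leg of the component of $\gamma_B$ in $B_1\otimes B_1$. We find in $\lc$ the
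vector $\sum f^i\otimes r_i$, where $(r_i)$ is a basis of $R$ and $(f^i)$ is the basis of $B_1$ with
$f^i(r_j)=\delta_{ij}$. So the map
$$r\mapsto\sum(r\leftharpoonup f^i)\otimes r_i$$
is in $\lc$. Now $\Delta(r)=r^{(1)}(r^{(2)})_{(-1)}\otimes(r^{(2)})_{(0)}$, and
$f^i(sg)=f^i(g^{-1}.s)$ for $s\in R$, $g\in\Gamma$. Therefore this map is $c^{-1}\Delta_R$.

With the comultiplication $c^{-1}\Delta_R$, the algebra $R$ is a Hopf algebra for the
inverse braiding. Its antipode is $\Ss_R^{-1}$, and its integrals are again $\lambda$ and
$\Lambda_R$. Parts (b) and (c) of Lemma \ref{identities} hold for it, with the
same proofs. Part (b) shows that $\Ss_R\in\lc$, and then $\Ss_R^{-1}\in\lc$ because the order is finite.
Part (c) now shows that $c^{-1}\in\lc$, and likewise $c\in\lc$. Finally
$\Delta_R=c\,(c^{-1}\Delta_R)\in\lc$.
\epf

\end{document}
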